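# Taming and the infinite-width limit of deep neural networks in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fully connected neural network of any depth, with a smooth non-linear activation and all layers trained in the feature-learning ($\mu$P) scaling, has a deterministic infinite-width limit in continuous time. For Langevin training at any positive temperature this holds on every finite time interval. The limit is the unique solution of an evolution equation for operators on an $L^2$ space.

The drift grows super-linearly, and no width-independent one-sided Lipschitz bound is available. We tame the back-propagated fields and show, by a change of measure on one neuron, that their tails are Gaussian uniformly in the stepsize. The tamed Euler scheme then has order $1/2$, up to a sub-polynomial factor, with constants independent of the width.

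For noiseless gradient flow we reach the same conclusions for short times, and for all times when the labels are small and the initial Gram matrix is non-degenerate.

*Keywords:* Interacting Particle System, Taming, Deep Neural Networks, Langevin Dynamics, Infinite-Width Limit.

## 1 Introduction

We set out to identify the large-width behaviour of a deep network trained by the stochastic differential equation (SDE)
$$
d\vartheta_t=-N\nabla(\mathcal L\circ f)(\vartheta_t)\,dt-\varepsilon\vartheta_t\,dt+\sqrt{2\varepsilon}\,dB_t,\qquad \vartheta_0\sim\mathcal N(0,I). \tag{1.1}
$$
Here $\mathcal L$ is a loss and $\varepsilon\ge0$ is the temperature. The network has $L$ hidden layers of width $N$, and its outputs on the inputs $x_1,\dots,x_m\in\mathbb R^d$ are
$$
f_\mu(\vartheta)=\tfrac1N\,v\cdot\sigma\big(W^L\cdots\sigma(W^2\sigma(Ux_\mu))\big),\qquad \vartheta=(U,\sqrt N W^2,\dots,\sqrt NW^L,v).
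$$
For $\varepsilon>0$, (1.1) is the Langevin dynamics of the Bayesian posterior, started from the prior. For $\varepsilon=0$ it is gradient flow.

When $L=1$ the neurons form a mean-field particle system with a McKean–Vlasov limit; see Mei et al. (2018), Chizat & Bach (2018) and Hu et al. (2021). When $L\ge2$ they interact through matrices with entries of order $N^{-1/2}$. This is the maximal update parametrisation ($\mu$P) of Yang & Hu (2021), in which every layer keeps learning features as $N\to\infty$. It differs from the kernel regime of Jacot et al. (2018) and from multilayer limits with weights of order $1/N$ (Nguyen & Pham, 2023).

Bordelon & Pehlevan (2022) derived a continuous-time limit by non-rigorous field-theoretic methods, both for gradient flow and for Langevin training. To our knowledge, the existence of such a limit has remained open for every $L\ge2$ when the activation is non-linear and all layers are trained.

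The obstacle lies in back-propagation, which multiplies $\sigma'(u)$ by a field $z$. Linearising produces multiplication by $\sigma''(u)z$, and $\max_i|z_i|$ is unbounded in $N$ already at initialisation. The natural a priori estimates control $z$ only in mean square, which is too weak for Grönwall's lemma. One needs the tails of $z$. But $z$ is the product of a random matrix and a vector that depends on this matrix through the whole training history.

Three results come nearest to ours. Yang & Hu (2021) obtain the limit after a fixed number of gradient steps. Chizat et al. (2024) reach continuous time for linear networks. Chen et al. (2022) treat $L=2$ with the first layer frozen. For systems driven by one random matrix, Celentano et al. (2021) pass from discrete to continuous time under global Lipschitz assumptions. See also Dandi et al. (2026) for a cavity approach to first-order algorithms, and Arnese & Hu (2026) for spin glass dynamics.

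*Our contribution.* We first show that a tamed Euler scheme approximates (1.1) with an error that does not depend on the width. We then construct the limit equation, prove that it is globally well posed, and show that the network converges to its solution. For $\varepsilon>0$ there is no restriction on the depth, the data or the time horizon. For $\varepsilon=0$ our result is partial.

The strategy is that of dos Reis, Engelhardt & Smith (2022) for McKean–Vlasov particle systems, which builds on Hutzenthaler et al. (2012) and Sabanis (2013). One tames the super-linear term, bounds the tamed system uniformly in the stepsize and the number of particles, and uses the identical distribution of the particles instead of stopping them. Their bounds come from a one-sided Lipschitz condition. Our substitute is the Gaussian tail estimate of Lemma 5.4.

Several other ingredients are borrowed. Removing one neuron is the cavity idea of Mézard et al. (1987), and changes of measure for disordered dynamics go back to Ben Arous & Guionnet (1995). Stability estimates that need the tails of only one of two solutions appear in Bolley et al. (2011) and Fournier & Guillin (2017). Describing the limit by operators follows Yang & Littwin (2023) and Chizat et al. (2024).

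Section 2 sets up the scheme and the limit space, and Section 3 states the results. Section 4 gives examples, and Section 5 contains the proofs.

## 2 Preliminaries

An event holds *with high probability* (w.h.p.) if its probability tends to one as $N\to\infty$, everything else being fixed. We write $|\cdot|$ for the Euclidean norm and $\mathcal W_2$ for the Wasserstein distance of order two. Functions of vectors and products of vectors are taken pointwise.

Let $(\mathsf X,\mathsf P)$ be a probability space and $H=L^2(\mathsf X)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. At width $N$ we take $\mathsf X=\{1,\dots,N\}$ with the uniform measure. Then $\|y\|=|y|/\sqrt N$, and the law of $y$ is the empirical law of its coordinates. We write $y\otimes w$ for the operator $\langle w,\cdot\rangle y$.

A *parameter* is $\theta=(U,W^2,\dots,W^L,v)$, with $U\in H^d$, $v\in H$ and each $W^\ell$ a bounded operator on $H$. We use the norms
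$$
\|\theta\|=\max\big\{\|U\|,\ \max_\ell\|W^\ell\|_{\rm op},\ \|v\|\big\},\qquad
|\theta|_*^2=\|U\|^2+\sum_\ell\|W^\ell\|_{\rm HS}^2+\|v\|^2 .
$$
Thus $\|\theta\|\le|\theta|_*$, and $|\theta|_*=|\vartheta|/\sqrt N$ at width $N$. Let $\mathfrak h$ be the Hilbert space of parameters with $|\theta|_*<\infty$.

A parameter $G$ is *standard Gaussian* if its coordinates $\vartheta$ are. By Davidson & Szarek (2001, Theorem II.13) and Gaussian concentration,
$$
\mathbb P(\|G\|>K_0+r)\le(L+1)e^{-Nr^2/2},\qquad K_0:=2+\sqrt d . \tag{2.1}
$$

### 2.1 The network and the scheme

**Assumption 2.1.** The activation $\sigma$ is $C^2$, with $\sigma'$ and $\sigma''$ bounded. The loss $\mathcal L:\mathbb R^m\to[0,\infty)$ is $C^2$.

This assumption is in force throughout. For $p\in[0,1]$ let $\tau_p(z)=z/(1+p|z|)$. The forward pass and the tamed backward pass are
$$
\begin{aligned}
&u^1_\mu=U\cdot x_\mu,&&\phi^\ell_\mu=\sigma(u^\ell_\mu),&&u^{\ell+1}_\mu=W^{\ell+1}\phi^\ell_\mu,\qquad f_\mu=\langle v,\phi^L_\mu\rangle,\\
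&z^L_\mu=v,&&\delta^\ell_\mu=\sigma'(u^\ell_\mu)\,\tau_p(z^\ell_\mu),&&z^{\ell-1}_\mu=(W^\ell)^*\delta^\ell_\mu .
\end{aligned}
$$
With $\chi=\nabla\mathcal L(f)$, define
$$
b_p(\theta)=-\sum_{\mu=1}^m\chi_\mu\big(\delta^1_\mu x_\mu,\ \delta^2_\mu\otimes\phi^1_\mu,\ \dots,\ \delta^L_\mu\otimes\phi^{L-1}_\mu,\ \phi^L_\mu\big)\in\mathfrak h .
$$
At width $N$, $b_0$ is minus the gradient of $\mathcal L\circ f$ for the norm $|\cdot|_*$. On $\{\|\theta\|\le K\}$, the quantities $\|u\|,\|\phi\|,\|z\|,\|\delta\|,|f|,|\chi|$ and $|b_p|_*$ are bounded independently of $p$ and $\mathsf X$. We call $\Xi=(f,(u^\ell_\mu,z^\ell_\mu)_{\ell,\mu})$ the *state* and view it as a random vector on $\mathsf X$.

**The tamed Euler scheme.** Let $\Gamma^N$ be the stationary Ornstein–Uhlenbeck process solving (1.1) with $\mathcal L=0$, written as a parameter. For $h>0$ put $t_k=kh$ and $[s]=h\lfloor s/h\rfloor$. For $h=0$ put $[s]=s$. An *$(h,p)$-solution* driven by a path $\Gamma$ is a solution of
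$$
\theta_t=\Gamma_t+A_t,\qquad A_t=\int_0^te^{-\varepsilon(t-s)}\,b_p(\theta_{[s]})\,ds , \tag{2.2}
$$
with $A$ continuous in $\mathfrak h$. At width $N$ the driving path is always $\Gamma^N$.

The $(0,0)$-solution $\theta^N$ is the solution of (1.1), considered up to its explosion time. For $h>0$, (2.2) is the explicit recursion
$$
\theta_{t_{k+1}}=e^{-\varepsilon h}\theta_{t_k}+c_h\,b_p(\theta_{t_k})+s_hG_{k+1},\qquad c_h=\int_0^he^{-\varepsilon s}ds,\quad s_h^2=1-e^{-2\varepsilon h}, \tag{2.3}
$$
with independent standard Gaussian $G_k$. The case $p=0$ is ordinary noisy gradient descent with weight decay. The *tamed Euler scheme* $\theta^{N,h}$ is the case $p=\sqrt h$.

### 2.2 The limit space

We use the following special case of the master theorem of Yang (2020, Theorem 2.10).

**Theorem 2.2 (Yang).** *Take finitely many $N\times N$ matrices with i.i.d. $\mathcal N(0,1/N)$ entries and finitely many standard Gaussian vectors in $\mathbb R^N$, all independent. Generate a fixed finite list of vectors $y^1,\dots,y^k$ from these by applying Lipschitz functions coordinatewise and by multiplying by the matrices or their transposes. Then the joint empirical law of $(y^1,\dots,y^k)$ converges in $\mathcal W_2$, in probability, to a deterministic law, that of a vector $(Z^{y^1},\dots,Z^{y^k})$.*

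*If the functions are $C^1$, this law is given recursively by $Z^{\psi(y,\dots)}=\psi(Z^y,\dots)$ and*
$$
Z^{My}=\hat Z^{My}+\sum_w Z^w\,\mathsf E\big[\partial Z^y/\partial\hat Z^{M^\top w}\big]. \tag{2.4}
$$
*Here $M$ is one of the matrices or a transpose, and the sum runs over the earlier products $M^\top w$. The $\hat Z^{My}$ are centred and jointly Gaussian with covariances $\mathsf E[Z^yZ^{y'}]$. The families belonging to different $M$ are independent of one another and of the initial vectors. The derivative is that of $Z^y$ as a function of these Gaussian variables.*

Call a *term* any formal expression built from the vector components of the $\Gamma^N_t$, $t\ge0$, by finitely many Lipschitz functions and multiplications by the matrix components of the $\Gamma_t^N$ or their transposes. A term $y$ has a value $y^N\in\mathbb R^N$. Finitely many $\Gamma^N_t$ are linear combinations of independent standard Gaussian parameters, so Theorem 2.2 applies to each finite family of terms.

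The limit laws are consistent. Kolmogorov's theorem gives a measure $\mathsf P$ on $\mathsf X=\mathbb R^{\{\text{terms}\}}$, with coordinates $Z^y$. We call this the *limit space*. A Lipschitz function of finitely many coordinates is almost surely another coordinate, so the $Z^y$ form a dense subspace of $H$.

For a matrix component $M$ of $\Gamma^N_t$, consider the map $Z^y\mapsto Z^{My}$. Since $\|Z^y\|=\lim\|y^N\|$, (2.1) shows that this map is well defined, linear and bounded. Its adjoint is $Z^y\mapsto Z^{M^\top y}$. These operators and the vector components define a deterministic path of parameters $\Gamma$ on the limit space. By (2.1) again,
$$
\|\Gamma_t\|\le K_0,\qquad\|\Gamma_t-\Gamma_s\|\le K_0\sqrt{2\varepsilon|t-s|}. \tag{2.5}
$$
Let $\theta^h$ be the $(h,\sqrt h)$-solution driven by $\Gamma$. States carry the same superscripts as their parameters.

**Lemma 2.3.** *Fix $h\in(0,1]$. At any finite set of grid times, the joint law of $\Xi^{N,h}$ converges to that of $\Xi^h$ in $\mathcal W_2$, in probability. If $\|\theta^{N,h}_{t_k}\|\le K$ w.h.p., then $\|\theta^h_{t_k}\|\le K$.*

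*Proof.* For $p>0$ the map $(u,z)\mapsto\sigma'(u)\tau_p(z)$ is globally Lipschitz. The operators in $A^h_{t_k}$ have finite rank, and the scalars in the recursion for $\theta^h$ are deterministic. Hence each vector in this recursion equals $Z^y$ for some term $y$.

By induction along the recursion, the corresponding vector at width $N$ differs from $y^N$ by a quantity that tends to zero in $\|\cdot\|$, in probability. Indeed, the Gaussian matrices are bounded w.h.p., the pointwise maps are Lipschitz, and the scalars are continuous functions of inner products of earlier vectors. This proves the first claim.

The same argument shows that $\|W^{\ell,N,h}_{t_k}y^N\|\to\|W^{\ell,h}_{t_k}Z^y\|$ for every term $y$, which gives the second. ∎

## 3 Main Results

Fix $T<\infty$. We write $r(h)$ for any function of the form
$$
r(h)=C\sqrt h\,\exp\big(C\sqrt{\log(1/h)}\big),
$$
with $C$ independent of $N$ and $h$. Thus $r(h)=h^{1/2-o(1)}$.

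### Positive temperature

**Proposition 3.1 (The limit equation).** *Let $\varepsilon>0$. On the limit space there is exactly one $(0,0)$-solution $\theta$ of (2.2) on $[0,T]$. Its back-propagated fields satisfy*
$$
\mathsf P(|z^\ell_\mu|>a)\le Ce^{-ca^2}\qquad\text{for all }a\ge0\text{ and all }\ell,\mu, \tag{3.1}
$$
*uniformly on $[0,T]$. For all small $h$,*
$$
\sup_{t\le T}\big(|\theta_t-\theta^h_t|_*+\|\Xi_t-\Xi^h_{[t]}\|\big)\le r(h).
$$

**Proposition 3.2 (The explicit scheme).** *Let $\varepsilon>0$. There is $h_0>0$ such that, for each $h\in(0,h_0]$, the following holds w.h.p. Every $(h',p')$-solution $\theta'$ at width $N$ with $h'\le h$ and $p'\le\sqrt h$, in particular $\theta^N$, exists on $[0,T]$ and satisfies*
$$
\sup_{t\le T}\big(|\theta'_t-\theta^{N,h}_t|_*+\|\Xi'_t-\Xi^{N,h}_{[t]}\|\big)\le r(h).
$$

Together they give the main theorem.

**Theorem 3.3 (Infinite-width limit).** *Let $\varepsilon>0$. For every $k\ge1$,*
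$$
\sup_{s_1,\dots,s_k\le T}\mathcal W_2\Big(\mathrm{Law}(\Xi^N_{s_1},\dots,\Xi^N_{s_k}),\ \mathrm{Law}(\Xi_{s_1},\dots,\Xi_{s_k})\Big)\longrightarrow0
$$
*in probability as $N\to\infty$. In particular, $\sup_{t\le T}|f^N_t-f_t|\to0$ in probability. The same holds for the $(h_N,p_N)$-solutions whenever $h_N\to0$ and $p_N\to0$, at any speed.*

*Proof.* Fix a small $h$. By Propositions 3.1 and 3.2 and Lemma 2.3, the supremum is at most $2\sqrt k\,r(h)+h$ w.h.p. Now let $h\to0$. ∎

### Zero temperature

**Theorem 3.4 (Gradient flow).** *Let $\varepsilon=0$. There is $s_*>0$, depending only on $\sigma$, $L$ and the inputs, such that the conclusions of Propositions 3.1 and 3.2 and of Theorem 3.3 hold for every $T$ with*
$$
\int_0^T|\chi^N_t|\,dt\le s_*\quad\text{w.h.p.} \tag{3.2}
$$
*Condition (3.2) holds for all sufficiently small $T$.*

**Remark 3.5 (The roles of noise and taming).** By Girsanov's formula, the effect of one neuron on the others is measured by the size of the drift perturbation it causes. It does not matter how much the flow later amplifies that perturbation.

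Once the fields are tamed, the size of the perturbation concentrates as $N\to\infty$. Its typical value involves only the mean square of $z$, which is bounded a priori. This is why the tail bound is global in time and independent of the taming.

## 4 Examples

We give two applications. No numerical experiments are reported.

### 4.1 Bayesian networks

Assumption 2.1 covers the tanh, erf, softplus, GELU and SiLU activations, with square or logistic loss. For these networks Theorem 3.3 gives, at every positive temperature, convergence of the predictions. It also gives convergence of the two-time kernels $\langle\phi^\ell_\mu(t),\phi^\ell_\nu(s)\rangle$ and $\langle\delta^\ell_\mu(t),\delta^\ell_\nu(s)\rangle$, since these are integrals of continuous functions of quadratic growth. Test inputs are included by letting $\mathcal L$ ignore some outputs.

Taking $p_N=0$ shows that ordinary noisy gradient descent has the same limit, however the learning rate tends to zero.

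### 4.2 Gradient flow with small labels

Let $\varepsilon=0$ and $\mathcal L(f)=|f-y|^2/2$. Suppose that the limiting Gram matrix $(\langle\phi^L_\mu,\phi^L_\nu\rangle)$ at time $0$ is at least $2\lambda I$, with $\lambda>0$.

Choose $s\le s_*$ small. W.h.p., as long as $\int_0^t|\chi^N|\le s$, we have $|A^N_t|_*\le Cs$, so the Gram matrix stays above $\lambda I$. Now $\dot\chi^N=-\Theta\chi^N$, where $\Theta$ is the Gram matrix of the gradients of the $f_\mu$. It dominates the Gram matrix of the $\phi^L_\mu$. Hence $\int_0^t|\chi^N|\le|\chi^N_0|/\lambda$.

Since $f^N_0\to0$ in probability, (3.2) holds for every $T$ as soon as $|y|<\lambda s$.

### Conclusions and future work

The existence of the continuous-time limit is settled for (1.1) at every positive temperature. We have not settled it for gradient flow beyond (3.2). We obtain no rate in $N$, and ReLU is not covered.

Our limit is characterised by (2.2) and by the recursions for $\theta^h$. We do not prove that the coefficients in (2.4) converge to the response functions of Bordelon & Pehlevan (2022).

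## 5 Proof of Main Results

Constants $c,C$ may depend on $T,\varepsilon,\sigma,\mathcal L,L$, the inputs and a radius $K$. They never depend on $N$, $h$, $p$ or $R$.

### 5.1 A priori bounds

**Lemma 5.1.** *For each $h\in(0,1]$, w.h.p.,*
$$
\sup\big\{\|\Gamma^N_t-\Gamma^N_s\|:\ s,t\le T,\ |t-s|\le h\big\}\le C\sqrt h . \tag{5.1}
$$
*If $\varepsilon>0$, there is $K$ such that $\sup_{t\le T}\|\theta^N_t\|\le K$ w.h.p.*

*Proof.* For $\varepsilon=0$, (5.1) is trivial, so let $\varepsilon>0$. On $[t_k,t_{k+1}]$ write $\Gamma^N_t=e^{-\varepsilon(t-t_k)}(\Gamma^N_{t_k}+M_t)$. Here $M$ is a martingale, and $M_{t_{k+1}}$ has the law of $sG$ with $s^2=e^{2\varepsilon h}-1$. Doob's inequality and (2.1) give
$$
\mathbb P\big(\sup_t\|M_t\|>(K_0+2)s\big)\le\mathbb E(\|G\|-K_0-1)_+\longrightarrow0 .
$$
Also $\|\Gamma^N_{t_k}\|\le K_0+1$ w.h.p. There are finitely many intervals, so (5.1) follows.

For the second claim, let $F=N\mathcal L\circ f$. Then $F\le C_0N$ on $E_0=\{\|\theta\|\le K_0+1\}$, for some constant $C_0$. Choose $K'>K_0+1$ with $(K'-K_0)^2/2\ge C_0/\varepsilon+1$.

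Multiply $F$ by a smooth, compactly supported cutoff with values in $[0,1]$ that equals one near $\{\|\theta\|\le K'+1\}$. Call the result $\tilde F$, and let $\tilde\theta$ solve (1.1) with $\tilde F$ in place of $F$. Its drift is globally Lipschitz, and $\nu=e^{-\tilde F/\varepsilon}\gamma$ is invariant, where $\gamma$ is the standard Gaussian measure. Since $\mathbf 1_{E_0}\gamma\le e^{C_0N/\varepsilon}\nu$ and $\nu\le\gamma$, (2.1) gives
$$
\mathbb P\big(\theta_0^N\in E_0,\ \|\tilde\theta_t\|>K'\big)\le e^{C_0N/\varepsilon}\,\gamma(\|\theta\|>K')\le(L+1)e^{-N}. \tag{5.2}
$$

Let $\rho$ be the first time at which $\|\theta^N\|=K'+1$. On $[0,\rho]$ we have $\theta^N=\tilde\theta$, and $A^N$ is Lipschitz with constant $C$. By (5.1) there is $h_1>0$ such that, w.h.p., $\theta^N$ moves by less than $1$ on every subinterval of $[0,\rho\wedge T]$ of length at most $h_1$.

If in addition $\theta^N_0\in E_0$ and $\rho\le T$, then $\rho>h_1$ and $\|\tilde\theta_t\|>K'$ throughout $[\rho-h_1,\rho]$. By (5.2) and Markov's inequality this has probability at most $(L+1)Te^{-N}/h_1$. Take $K=K'+1$. ∎

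### 5.2 Stability

Both lemmas of this subsection hold on any space $\mathsf X$. For $R\ge1$ put
$$
\mathsf T_R(\theta)=\sum_{\ell,\mu}\big\|(|z^\ell_\mu|-R)_+\big\| ,
$$
where $z$ is computed with the taming parameter attached to $\theta$.

**Lemma 5.2.** *Let $\|\theta\|,\|\theta'\|\le K$, with taming parameters $p,p'$. Then*
$$
|b_p(\theta)-b_{p'}(\theta')|_*+\|\Xi-\Xi'\|\le C\big(R\|\theta-\theta'\|+R^2(p+p')+\mathsf T_R(\theta)\big).
$$

*Proof.* The forward pass gives $\|u^\ell_\mu-u'^\ell_\mu\|+|f-f'|+|\chi-\chi'|\le C\|\theta-\theta'\|$. In each layer,
$$
\delta-\delta'=\big(\sigma'(u)-\sigma'(u')\big)\tau_p(z)+\sigma'(u')\big(\tau_p(z)-\tau_{p'}(z)\big)+\sigma'(u')\big(\tau_{p'}(z)-\tau_{p'}(z')\big).
$$
We have $|\tau_p(z)|\le R+(|z|-R)_+$. Both $\tau_p$ and $z-\tau_p(z)$ are $1$-Lipschitz, so $|z-\tau_p(z)|\le pR^2+(|z|-R)_+$. Therefore
$$
|\delta-\delta'|\le C\big(R|u-u'|+R^2(p+p')+(|z|-R)_++|z-z'|\big).
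$$
Also $\|z^{\ell-1}_\mu-z'^{\ell-1}_\mu\|\le C\|\theta-\theta'\|+K\|\delta^\ell_\mu-\delta'^\ell_\mu\|$. Downward induction on $\ell$ gives the stated bound for all $z$ and $\delta$. The bound for $b$ follows from $\|y\otimes w\|_{\rm HS}=\|y\|\|w\|$. ∎

Since $\mathsf T_R(\theta)\to0$ as $R\to\infty$, the lemma also shows that $b_0$ is continuous.

**Lemma 5.3.** *Let $h\in[0,1]$. Let $\theta$ and $\theta'$ be solutions of (2.2) with stepsizes at most $h$, taming parameters at most $\sqrt h$, and the same driving path, which satisfies (5.1). Denote their grid maps by $[\cdot]$ and $[\cdot]'$. Suppose that for $s<t^*\le T$,*
$$
\|\theta_{[s]}\|\le K,\qquad\|\theta'_{[s]'}\|\le K,\qquad\mathsf T_R(\theta_{[s]})\le q .
$$
*Then $\sup_{t\le t^*}|\theta_t-\theta'_t|_*\le Ce^{CR}(\sqrt h+q)$.*

*Proof.* The paths $A$ and $A'$ are Lipschitz on $[0,t^*]$, so $\|\theta_{[s]}-\theta'_{[s]'}\|\le C\sqrt h+|A_s-A'_s|_*$. Lemma 5.2 yields
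$$
|A_t-A'_t|_*\le C\int_0^t\big(R|A_s-A'_s|_*+R^2\sqrt h+q\big)\,ds ,
$$
and Grönwall's lemma concludes. ∎

### 5.3 Gaussian tails at positive temperature

**Lemma 5.4.** *Let $\varepsilon>0$, $h\in(0,1]$ and $t_k\le T$. Suppose that $\max_{j\le k}\|\theta^{N,h}_{t_j}\|\le K$ w.h.p. Then the fields of $\theta^h_{t_k}$ satisfy (3.1), with constants independent of $h$ and $k$.*

*Proof.* Fix a layer $\ell$, and write $p=\sqrt h$.

*Step 1: removing one neuron.* Let $a$ and $g$ be the incoming and outgoing weights of neuron $1$ of layer $\ell$, in the coordinates $\vartheta$. Thus $a$ is the first row of $\sqrt NW^\ell$ (of $U$ if $\ell=1$), and $g$ is the first column of $\sqrt NW^{\ell+1}$ (the number $v_1$ if $\ell=L$). Let $\pi$ be the projection that sets $a$ and $g$ to zero.

Take $\|\theta\|\le K$. Then $\bar\theta=\pi\theta$ satisfies $\|\bar\theta\|\le K$, and $|g|\le K\sqrt N$. Bars denote quantities computed at $\bar\theta$, and $\Delta$ denotes the unbarred quantity minus the barred one. Put
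$$
\xi_\mu=\frac{a\cdot\bar\phi^{\ell-1}_\mu}{\sqrt N},\qquad\zeta_\mu=\frac{g\cdot\bar\delta^{\ell+1}_\mu}{\sqrt N},
$$
with $\xi_\mu=a\cdot x_\mu$ if $\ell=1$ and $\zeta_\mu=g$ if $\ell=L$. Define
$$
Z=1+|\xi|+|\zeta|,\qquad S=\sum_\mu\sum_{n>\ell}\big|\tau_p(\bar z^n_\mu)\,\Delta u^n_\mu\big| .
$$
We omit $\mu$ where it plays no role, and write $e_1$ for the first basis vector.

In the forward pass, $\Delta u^n=0$ for $n<\ell$, $\Delta u^\ell=\xi e_1$, and $\Delta u^{\ell+1}=\sigma(\xi)g/\sqrt N$. Hence $|\Delta u^n|\le CZ$ for all $n$, and $|\Delta f|\le CZ/\sqrt N$.

In the backward pass, the first coordinates of $\bar z^\ell$ and $\bar\delta^\ell$ vanish. Consequently
$$
\begin{aligned}
\Delta z^n&=(W^{n+1})^\top\Delta\delta^{n+1}+\mathbf 1_{n=\ell}\,\zeta e_1,\\
\Delta\delta^n&=\sigma'(u^n)\big(\tau_p(z^n)-\tau_p(\bar z^n)\big)+\big(\sigma'(u^n)-\sigma'(\bar u^n)\big)\tau_p(\bar z^n),
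\end{aligned}
$$
where the term with $W^{n+1}$ is absent for $n=L$. The last term in $\Delta\delta^n$ vanishes for $n\le\ell$ and has Euclidean norm at most $CS$ for $n>\ell$. Downward induction gives $|\Delta z^n|+|\Delta\delta^n|\le C(Z+S)$ for all $n$.

Finally, the $a$-component of $b_p(\bar\theta)$ vanishes, and its $g$-component has $|\cdot|_*$-norm at most $C/\sqrt N$. Writing $z^\ell_{\mu,1}$ for the first coordinate of $z^\ell_\mu$, we obtain
$$
|z^\ell_{\mu,1}|+\sqrt N\,\big|b_p(\theta)-\pi b_p(\bar\theta)\big|_*\le C(Z+S). \tag{5.3}
$$

To estimate $S$, which is zero if $\ell=L$, define
$$
y^{\ell+1}=g/\sqrt N,\qquad y^{n+1}=W^{n+1}\big(\sigma'(\bar u^n)y^n\big).
$$
Then $y^n=J^ng/\sqrt N$, where the matrix $J^n$ depends only on $\bar\theta$ and $\|J^n\|_{\rm op}\le C$. Let $Y$ be the largest absolute value of a coordinate of the $y^n_\mu$, and let $X=\max_{n,\mu}|\tau_p(\bar z^n_\mu)y^n_\mu|$.

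The remainder $\mathcal R^n=\Delta u^n-\sigma(\xi)y^n$ vanishes for $n=\ell+1$. By Taylor's formula,
$$
|\mathcal R^{n+1}|\le C|\mathcal R^n|+C\sigma(\xi)^2\,Y|y^n| .
$$
Since $|y^n|\le C$, this gives $|\mathcal R^n|\le CZ^2Y$. As $|\tau_p|\le1/p$,
$$
S\le CZ\big(X+p^{-1}ZY\big). \tag{5.4}
$$

*Step 2: the decoupled chain.* Let $\mathbb P$ be the law of the chain (2.3), which we write as $(\theta_j)$. Let $\mathbb Q$ be the law of the chain with the same initial distribution and with $\pi b_p(\pi\theta)$ in place of $b_p(\theta)$. A subscript $j$ denotes evaluation at $\theta_j$.

Under $\mathbb Q$, the pair $(a_j,g_j)$ is standard Gaussian and independent of $\bar\theta_j$. Condition on $\bar\theta_j$, with $\|\bar\theta_j\|\le K$. Then $\xi_j$ and $\zeta_j$ are centred Gaussian with variances at most $C$. So, for some $c_0>0$,
$$
\mathbb E_{\mathbb Q}\big[e^{c_0Z_j^2};\ \|\theta_j\|\le K\big]\le2 . \tag{5.5}
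$$

Under the same conditioning, each coordinate of $y^n$ is centred Gaussian with variance at most $C/N$. Therefore
$$
\mathbb E\,Y^4\le C/N,\qquad\mathbb E\,|\tau_p(\bar z^n)y^n|^2\le C\|\bar z^n\|^2\le C .
$$
As a function of $g$, $|\tau_p(\bar z^n)y^n|$ is Lipschitz with constant $C/(p\sqrt N)$. By the Gaussian Poincaré inequality its variance tends to zero as $N\to\infty$. Hence $X\le C$ w.h.p., with $C$ independent of $p$, while $ZY\to0$ in probability.

By (5.4), there is $C_1$ independent of $h$ such that the events
$$
E_j=\{\|\theta_j\|\le K,\ S_j\le C_1Z_j\}
$$
satisfy
$$
\mathbb Q\big(\{\|\theta_j\|\le K\}\setminus E_j\big)\longrightarrow0\qquad(N\to\infty). \tag{5.6}
$$

*Step 3: change of measure.* The two chains have Gaussian transitions with the same covariance. On the $\sigma$-field $\mathcal F_i$ generated by $\theta_0,\dots,\theta_i$,
$$
\frac{d\mathbb P}{d\mathbb Q}=\exp\sum_{j<i}\Big(D_j\cdot w_{j+1}-\tfrac12|D_j|^2\Big).
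$$
Here the $w_j$ are the standard Gaussian innovations under $\mathbb Q$, and $D_j$ is $\mathcal F_j$-measurable with
$$
|D_j|^2=\frac{c_h^2}{s_h^2}\,N\,\big|b_p(\theta_j)-\pi b_p(\bar\theta_j)\big|_*^2 .
$$
Since $c_h^2/s_h^2=\varepsilon^{-2}\tanh(\varepsilon h/2)\le h/(2\varepsilon)$, (5.3) gives $|D_j|^2\le C_2hZ_j^2$ on $E_j$.

The variable $\exp\sum_{j<i}(2D_j\cdot w_{j+1}-2|D_j|^2)$ has $\mathbb Q$-mean one. By Cauchy–Schwarz, every $\mathcal F_i$-measurable $\Phi\ge0$ therefore satisfies
$$
\mathbb E_{\mathbb P}\Big[\Phi\,\exp\Big(-\tfrac12\sum_{j<i}|D_j|^2\Big)\Big]\le\big(\mathbb E_{\mathbb Q}\Phi^2\big)^{1/2}. \tag{5.7}
$$

Let $E_{\le i}=E_0\cap\dots\cap E_i$, and put
$$
V_i=\tfrac12\Big(c_0Z_i^2-C_2h\sum_{j<i}Z_j^2\Big)_+ .
$$
Taking $\Phi=e^{c_0Z_i^2/2}\mathbf 1_{E_{\le i}}$ in (5.7) and using (5.5), we get
$$
\mathbb E_{\mathbb P}[e^{V_i};E_{\le i}]\le1+\sqrt2\le3 .
$$

By definition, $c_0Z_i^2\le2V_i+C_2h\sum_{j<i}Z_j^2$ along every path. The discrete Grönwall lemma gives
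$$
Z_i^2\le C\Big(V_i+h\sum_{j<i}V_j\Big)\qquad(i\le k).
$$
The weights in the bracket sum to at most $1+T$. Jensen's inequality therefore yields $c>0$, independent of $N$, $h$ and $i$, with
$$
\mathbb E_{\mathbb P}\big[e^{cZ_i^2};\ E_{\le i}\big]\le3\qquad(i\le k). \tag{5.8}
$$

*Step 4: conclusion.* We show that $\mathbb P(E_{\le k})\to1$. For $i\le k$ let
$$
B_i=\big(E_{\le i-1}\cap\{\|\theta_i\|\le K\}\big)\setminus E_i ,
$$
where $E_{\le-1}$ is the whole space. Apply (5.7) with $\Phi=\mathbf 1_{B_i}$, and use Markov's inequality with (5.8). For every $q>0$,
$$
\mathbb P(B_i)\le\mathbb P\Big(E_{\le i-1},\ \sum_{j<i}|D_j|^2>q\Big)+e^{q/2}\,\mathbb Q(B_i)^{1/2}\le\frac Cq+e^{q/2}\,\mathbb Q(B_i)^{1/2}.
$$
By (5.6), $\mathbb P(B_i)\to0$. Together with the hypothesis of the lemma, this gives $\mathbb P(E_{\le k})\to1$.

On $E_{\le k}$, (5.3) gives $|z^\ell_{\mu,1}(t_k)|\le CZ_k$. So (5.8) implies
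$$
\limsup_{N\to\infty}\mathbb P\big(|z^\ell_{\mu,1}(t_k)|>a\big)\le Ce^{-ca^2}\qquad\text{for every real }a\ge0 .
$$
The neurons of layer $\ell$ are identically distributed. The probability on the left is thus the expected proportion of neurons with $|z^\ell_{\mu,i}(t_k)|>a$. Lemma 2.3 and the portmanteau theorem give (3.1). ∎

### 5.4 Proof of Propositions 3.1 and 3.2

Take $K$ from Lemma 5.1, and apply Lemmas 5.2–5.4 with radius $K+1$. The bound (3.1) implies $\mathsf T_R\le Ce^{-cR^2}$ for all $R\ge1$. With this $c$, choose
$$
R_h=\max\Big\{1,\sqrt{\log(1/h)/(2c)}\Big\}.
$$
Then $e^{-cR_h^2}\le\sqrt h$. For $R=R_h$ and $q=C\sqrt h$, the bound in Lemma 5.3 is of the form $r(h)$. Take $h_0$ so small that $r(h)<1/2$ for $h\le h_0$.

*Proof of Proposition 3.2.* We show by induction on $k$, for $t_k\le T$, that
$$
\max_{j\le k}\|\theta^{N,h}_{t_j}\|\le K+1\quad\text{w.h.p.} \tag{5.9}
$$
This is clear for $k=0$. Assume it for some $k$.

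Lemma 5.4 gives (3.1) for $\theta^h_{t_j}$, $j\le k$. The quantity $\mathsf T_R$ is continuous in $\mathcal W_2$. So Lemma 2.3 gives $\mathsf T_{R_h}(\theta^{N,h}_{t_j})\le C\sqrt h$ w.h.p. for $j\le k$. Lemma 5.3, applied to $\theta^{N,h}$ and $\theta^N$, now yields
$$
\sup_{t\le t_{k+1}\wedge T}|\theta^{N,h}_t-\theta^N_t|_*\le r(h)\quad\text{w.h.p.} \tag{5.10}
$$
The constants do not depend on $k$. As $\|\theta^N\|\le K$ w.h.p., (5.9) follows for $k+1$. The induction has finitely many steps, so (5.10) holds on all of $[0,T]$.

Work on the event just constructed, and let $\theta'$ be as in the proposition. Let $t^*$ be the minimum of $T$ and the first time at which $\|\theta'\|=K+1$. By Lemma 5.3, $|\theta'_t-\theta^{N,h}_t|_*\le r(h)$ on $[0,t^*]$. Hence $\|\theta'_t\|\le K+2r(h)<K+1$ there, and $t^*=T$.

Finally, $\|\theta'_t-\theta^{N,h}_{[t]}\|\le r(h)+C\sqrt h$. Lemma 5.2 with $R=R_h$ gives the bound on the states, after enlarging the constant in $r$. ∎

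*Proof of Proposition 3.1.* Let $h\le h_0$. By (5.9) and Lemmas 2.3 and 5.4, at all grid times in $[0,T]$ the parameter $\theta^h$ has norm at most $K+1$ and satisfies (3.1). In view of (2.5), Lemma 5.3 gives
$$
\sup_{t\le T}|\theta^h_t-\theta^{h'}_t|_*\le r(h)\qquad(0<h'\le h).
$$
So $A^h$ converges in $C([0,T];\mathfrak h)$ to some $A$. Put $\theta=\Gamma+A$. Then $\|\theta_t-\theta^h_{[t]}\|\le r(h)+C\sqrt h$ and $\|\theta_t\|\le K+1$. Lemma 5.2 gives
$$
\sup_{t\le T}\Big(|b_{\sqrt h}(\theta^h_{[t]})-b_0(\theta_t)|_*+\|\Xi^h_{[t]}-\Xi_t\|\Big)\le r(h).
$$
We may therefore pass to the limit in (2.2) and in (3.1).

Let $\theta'$ be another $(0,0)$-solution. It is continuous, so both solutions lie in a common ball. Lemma 5.3 with $h=0$ gives
$$
\sup_{t\le T}|\theta_t-\theta'_t|_*\le Ce^{CR-cR^2}\qquad\text{for every }R\ge1 .
$$
Letting $R\to\infty$ proves uniqueness. ∎

### 5.5 Zero temperature

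**Lemma 5.5.** *Let $\varepsilon=0$ and $K>0$. There are $s,c,C>0$, depending only on $K$, $\sigma$, $L$ and the inputs, such that the fields of $\theta^h_{t_k}$ satisfy (3.1) whenever*
$$
\max_{n\le k}\|\theta^h_{t_n}\|\le K\qquad\text{and}\qquad h\sum_{n<k}|\chi^h_{t_n}|\le s .
$$

*Proof.* Let $i,j$ denote pairs (grid time, sample). Write $j\prec i$ if the time of $j$ is smaller than that of $i$, and $j\preceq i$ if it is not larger. Let $w_j=h|\chi^h|$ at the time of $j$, so that $\sum_{j\prec i}w_j\le ms$. We take $s\le1$.

At each step, perform all forward passes before the backward passes. Then (2.4) gives
$$
u^\ell_i=\xi^\ell_i+\sum_{j\prec i}\alpha^\ell_{ij}\,\delta^\ell_j,\qquad z^\ell_i=\zeta^\ell_i+\sum_{j\preceq i}\beta^\ell_{ij}\,\phi^\ell_j ,
$$
where $\xi^\ell_i,\zeta^\ell_i$ are centred Gaussian variables with variances at most $C$, and
$$
\begin{aligned}
\alpha^\ell_{ij}&=\mathsf E\big[\partial\phi^{\ell-1}_i/\partial\zeta^{\ell-1}_j\big]-h\chi_j\langle\phi^{\ell-1}_j,\phi^{\ell-1}_i\rangle,\\
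\beta^\ell_{ij}&=\mathsf E\big[\partial\delta^{\ell+1}_i/\partial\xi^{\ell+1}_j\big]-\mathbf 1_{j\prec i}\,h\chi_j\langle\delta^{\ell+1}_j,\delta^{\ell+1}_i\rangle .
\end{aligned}
$$
At the two ends, $\alpha^1_{ij}=-h\chi_j\,x_i\cdot x_j$ and $\beta^L_{ij}=-\mathbf 1_{j\prec i}h\chi_j$. All terms containing $h\chi_j$ are bounded by $Cw_j$.

We prove, in the order in which the coefficients are computed, that
$$
|\alpha^\ell_{ij}|\le a_\ell w_j,\qquad\sum_j|\beta^\ell_{ij}|\le b_\ell , \tag{5.11}
$$
for constants $a_\ell,b_\ell$ chosen below. Assume (5.11) for the coefficients of layer $\ell$ computed so far, and drop the index $\ell$.

Use the sub-Gaussian norm $\sup_{q\ge1}q^{-1/2}\|\cdot\|_{L^q}$. Let $M_u$ and $M_z$ be the largest such norms among the $u_i$ and $z_i$ computed so far. They are finite, because these variables are Lipschitz functions of Gaussian ones. We have
$$
M_u\le C+CasM_z,\qquad M_z\le C+Cb(1+M_u).
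$$
If $s$ is small in terms of $a$ and $b$, then
$$
M_z\le C(1+b). \tag{5.12}
$$

Let a dot denote the derivative in a deterministic direction $(\dot\xi,\dot\zeta)$, and put $\mathcal M_i=\max_{j\preceq i}|\dot u_j|$. Then
$$
|\dot\delta_j|\le C|\dot\zeta_j|+C(|z_j|+b)\mathcal M_j .
$$
The discrete Grönwall lemma gives
$$
\mathcal M_i\le\Big(\max_j|\dot\xi_j|+Ca\sum_{j\prec i}w_j|\dot\zeta_j|\Big)\mathcal E_i,\qquad\mathcal E_i=\exp\Big(Ca\sum_{j\prec i}w_j(|z_j|+b)\Big).
$$
By (5.12) and Jensen's inequality, $\|\mathcal E_i\|\le2$ if $s$ is small in terms of $a$ and $b$.

Taking $\dot\xi=0$ and $\dot\zeta$ the $j$th basis vector gives
$$
|\alpha^{\ell+1}_{ij}|\le C_3(1+a_\ell)w_j .
$$
Taking $\dot\zeta=0$ and $\dot\xi_j=\operatorname{sign}\mathsf E[\partial\delta_i/\partial\xi_j]$, and using $\|z_i\|\le C$, gives
$$
\sum_j|\beta^{\ell-1}_{ij}|\le C+C\,\mathsf E\big[(|z_i|+b_\ell)\mathcal E_i\big]\le C_3(1+b_\ell).
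$$
The constant $C_3$ does not depend on the $a_\ell$ or $b_\ell$. We take it large enough to cover $\alpha^1$ and $\beta^L$.

Set $a_1=b_L=C_3$, $a_{\ell+1}=C_3(1+a_\ell)$ and $b_{\ell-1}=C_3(1+b_\ell)$, and only then choose $s$. This closes the induction, and (5.12) gives (3.1). ∎

*Proof of Theorem 3.4.* Let $K=K_0+2$. On $\{\|\theta\|\le K\}$ we have $|b_0|_*\le C|\chi|$ and $|\chi|\le C'$, where $C$ does not depend on $\mathcal L$. Choose $s_*<\min\{1/C,\,s/2\}$, with $s$ given by Lemma 5.5 for the radius $K+1$.

Since $\|\theta^N_0\|\le K_0+1$ w.h.p., (3.2) implies $\sup_{t\le T}\|\theta^N_t\|\le K$ w.h.p. The same bounds show that (3.2) holds for $T\le s_*/C'$.

Now repeat Section 5.4 with Lemma 5.5 in place of Lemma 5.4, adding to (5.9) the hypothesis $h\sum_{n<k}|\chi^h_{t_n}|\le s$. This hypothesis propagates. Indeed, for $t_{k+1}\le T$, (5.10), (3.2) and Lemma 2.3 give
$$
h\sum_{n\le k}|\chi^h_{t_n}|\le s_*+C\big(r(h)+h\big)\le s
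$$
once $h_0$ is small. The rest of the argument is unchanged. ∎
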